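# Exact Cluster-Size Scaling of the Critical Disorder in Cluster Typical Medium Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the critical disorder $W_c$ of the cluster typical medium theory (CTMT) depends on the linear cluster size $L$ for the Anderson model with box disorder. In one dimension we prove $W_c\asymp L^{-1/2}$. The exponent previously fitted as $1/\nu=0.46\pm0.10$ is therefore exactly $1/2$, with no logarithmic correction. In $d\ge3$ dimensions $W_c\asymp L^{d/2-1}$ diverges, and we obtain the exact amplitude of the threshold at which the insulator becomes stable. In two dimensions $W_c$ stays bounded away from zero on rectangular clusters of any fixed, sufficiently large aspect ratio. The CTMT thus does not become exact for large clusters, even in two dimensions.

## I. Introduction

A random potential can stop the diffusion of electrons [1]. Scaling theory predicts that any disorder does so in one and two dimensions, while a finite strength is needed in three [2]. Effective media built from arithmetic averages, such as the dynamical cluster approximation (DCA) [3], miss this effect.

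The typical medium theory of Dobrosavljević, Pastor and Nikolić [4] uses the geometric average of the local density of states instead. Its transition can be located by linearizing in the hybridization [4], and some single-site cases can be solved in closed form [5].

Ekuma *et al.* [6] combined this idea with the DCA. Their CTMT takes the geometric average separately at each cluster momentum. They fitted their numerical critical disorder to $L^{-1/\nu}$ with $1/\nu=0.46\pm0.10$ in one dimension, and to an inverse logarithm of $L$ in two. They also stated that the theory is exact for infinite clusters.

Later work [7,8] found that the CTMT strongly overestimates $W_c$ in three dimensions and attributed this to self-averaging. It introduced the typical medium DCA (TMDCA), which has since been developed extensively [9,10]. Those papers regard the CTMT as successful in one and two dimensions. To our knowledge, its dependence on cluster size has not been derived in any dimension.

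Here we derive it. The controlling quantity is the variance of the dispersion within a momentum cell, summed over all cells. This sum scales as $t^2L^{d-2}$ and sets the scale of $W_c^2$. One case remains partly open: for square clusters with box disorder we prove only an upper bound on $W_c$.

Section II defines the theory and its critical disorder. Section III gives the results, and Section IV concludes. The longer proofs are in the appendices.

## II. Model and Formalism

The Hamiltonian on the $d$-dimensional hypercubic lattice is

$$H=-t\sum_{\langle i,j\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+\sum_iV_in_i ,\tag{1}$$

with independent $V_i$ uniform on $[-W,W]$. We write $\langle\cdot\rangle$ for the disorder average, $\operatorname{typ}Y=\exp\langle\ln Y\rangle$, and $(\cdot,\cdot)$ for the inner product. The positive constants $c,C$ depend only on $d$ and may change from line to line. The notation $A\asymp B$ means $cB\le A\le CB$.

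The cluster is a periodic box with sides $L_a\ge3$ and $N$ sites. Each cluster momentum $K$ is the center of a cell with sides $2\pi/L_a$. Put $s_a=(L_a/\pi)\sin(\pi/L_a)$ and $s_a'=s_a\cos(\pi/L_a)$. The mean and variance of the dispersion $\epsilon(k)$ over a cell are

$$\bar\epsilon(K)=-2t\sum_as_a\cos K_a,\qquad \sigma_K^2=2t^2\sum_a\left[1-s_a^2-(s_a^2-s_a')\cos2K_a\right].\tag{2}$$

The spread of $\epsilon$ in a cell is at most $b=4\pi t\sum_aL_a^{-1}$. We define

$$S^2=\sum_K\sigma_K^2=2t^2N\sum_a(1-s_a^2)\asymp Nb^2 .\tag{3}$$

For large cubic clusters, $S^2\simeq(2d\pi^2/3)\,t^2L^{d-2}$.

Let $\bar H$ be the nearest-neighbor hopping with dispersion $\bar\epsilon$, let $H_c=\bar H+V$, and let $\phi_K$ be the normalized plane waves. The hybridization $\Gamma$ is diagonal in $K$, with $\Delta=-\operatorname{Im}\Gamma\ge0$. The loop of Ref. [6], written without mixing, has three steps.

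1. Compute $G=(\omega-H_c-\Gamma)^{-1}$ and
$$\pi\rho(K,\omega)=-\operatorname{Im}G_{KK}=(G\phi_K,\Delta G\phi_K).\tag{4}$$
2. Form the typical density of states $\rho_{\rm typ}=\operatorname{typ}\rho$ and its Hilbert transform $G_{\rm typ}$.
3. With $\zeta_K=1/G_{\rm typ}(K)+\Gamma_K$, replace $\Gamma_K$ by $\zeta_K-1/g_K(\zeta_K)$. Here $g_K(\zeta)$ is the cell average of $[\zeta-\epsilon(k)+\bar\epsilon(K)]^{-1}$.

At a fixed point, $G_{\rm typ}(K)=g_K(\zeta_K)$. We call it a *causal solution* if its self-energy has $\operatorname{Im}\Sigma\le0$, that is, $\operatorname{Im}\zeta_K\ge0$. Real or infinite $\zeta_K$ are understood as limits from the upper half-plane.

The insulator $\Gamma\equiv0$ is the only solution with $\rho_{\rm typ}\equiv0$. Since $\zeta-1/g_K(\zeta)=\sigma_K^2/\zeta+O(\zeta^{-2})$, the loop acts near it, to first order, as

$$\Delta\mapsto F(\Delta),\qquad F(\Delta)_K=\sigma_K^2\operatorname{typ}\,(G_0\phi_K,\Delta G_0\phi_K),\qquad G_0=(\omega-H_c)^{-1}.\tag{5}$$

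The map $F$ is monotone and homogeneous of degree one. Its growth factor is $\lambda(\omega)=\lim_n\|F^n(1)\|^{1/n}$. If $F(\Delta)\ge\alpha\Delta$ for some nonzero $\Delta\ge0$, then $\lambda\ge\alpha$. If $F(\Delta)\le\alpha\Delta$ for some $\Delta>0$, then $\lambda\le\alpha$.

As in Ref. [6], we locate the transition at the band center. We use the window $|\omega|\le b$, which shrinks to zero for large clusters, and put $\lambda_*=\sup_{|\omega|\le b}\lambda(\omega)$. There are two natural thresholds:

- $W_s$ is the supremum of the $W$ with $\lambda_*\ge1$. Above it the insulator is linearly stable.
- $W_m$ is the supremum of the $W$ for which some causal solution has $\rho_{\rm typ}>0$ somewhere in the window.

We set $W_c=\max(W_s,W_m)$, so that a discontinuous transition is not excluded by assumption. The next lemma, proved in Appendix A, controls the nonlinear equations.

**Lemma 1.** *Every causal solution satisfies $|\Gamma_K|\le Cb$ and $\Delta_K\le Cb^2\rho_{\rm typ}(K)$.*

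Absorb $\omega$ into $\Gamma$ and define

$$\mathcal Q=b^2\sup_{K,\Gamma}\ \operatorname{typ}\|(H_c+\Gamma)^{-1}\phi_K\|^2 .\tag{6}$$

The supremum runs over nonrandom $\Gamma$ with $\Delta\ge0$ and $\|\Gamma\|\le(C+1)b$, where $C$ is the constant of Lemma 1. The trial vector $\Delta=1$ gives $\lambda_*\le\mathcal Q$. For a causal solution, Lemma 1 and Eq. (4) give $\|\Delta\|\le C\mathcal Q\|\Delta\|$ in the window. Hence there is a constant $c_*>0$ such that

$$\mathcal Q<c_*\ \Longrightarrow\ \lambda_*<1,\text{ and every causal solution has }\rho_{\rm typ}=0\text{ for }|\omega|\le b.\tag{7}$$

## III. Results and Discussion

We begin with a bound valid in every dimension.

**Lemma 2.** *If $W\ge C(t+S)$, then $\mathcal Q\le CS^2/W^2$.*

*Proof.* Let $h=\bar H+\Gamma$ and $G(z)=(z-V-h)^{-1}$, with $\Gamma$ held fixed. By the Schwarz inequality, $\sum_y|h_{xy}|\le2dt+\sqrt N\|\Gamma\|\le W/2\pi$.

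We expand $\langle G(z)\rangle$ in powers of $h$ and deform each integral over $V_x$ to the lower semicircle of radius $W$, as in Ref. [11]. For $\operatorname{Im}z>0$ and $|\operatorname{Re}z|<W/2$ this gives $|\langle(z-V_x)^{-n}\rangle|\le(\pi/W)^n$. The averaged series therefore converges in this strip, and it equals $\langle G(z)\rangle$ by analytic continuation from large $\operatorname{Im}z$. Its absolute row sums are at most $2\pi/W$, so

$$\eta\,\langle\|G(i\eta)\phi_K\|^2\rangle\le-\operatorname{Im}\langle G_{KK}(i\eta)\rangle\le2\pi/W .$$

Next we use Wegner's argument [12]. If $\|G(0)\|\ge1/y$, then $\|G(iy)\|\ge1/2y$, and hence $-\operatorname{Im}\operatorname{Tr}G(iy)\ge1/4y$. Averaging over $V_x$ gives $\langle-\operatorname{Im}G_{xx}\rangle\le\pi/2W$. Thus $\Pr(\|G(0)\|\ge1/y)\le2\pi Ny/W$.

Take $\eta=W/N$, so that $\operatorname{typ}(1+\eta\|G(0)\|)\le C$. The resolvent identity gives $\|G(0)\phi_K\|\le(1+\eta\|G(0)\|)\|G(i\eta)\phi_K\|$. Therefore $\operatorname{typ}\|G(0)\phi_K\|^2\le CN/W^2$, and Eq. (3) completes the proof. ∎

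In one dimension $S\asymp tL^{-1/2}$ lies far below the range of Lemma 2. Appendix B treats the missing range and proves the following.

**Theorem 1.** *Let $d=1$ and let $L$ be large. If $W\le ctL^{-1/2}$, then $\lambda_*>1$. If $W\ge CtL^{-1/2}$, then $\lambda_*<1$ and every causal solution is insulating for $|\omega|\le b$. Hence*

$$c\,t\,L^{-1/2}\le W_s\le W_c\le C\,t\,L^{-1/2}.\tag{8}$$

The fitted exponent of Ref. [6] is therefore exactly $1/\nu=1/2$. The transition occurs when the cluster is about one localization length, $\xi\sim t^2/W^2$, across.

For higher dimensions we need $\lambda$ at strong disorder, where it can be computed. Let $\gamma$ be Euler's constant.

**Theorem 2.** *For every $d$ and $\delta>0$ there is an $M$ such that, for every cluster with $N\ge M$, every $W\ge Mt$ and every $|\omega|\le W/4$,*

$$1-\delta\le\frac{\lambda(\omega)}{\pi e^\gamma S^2/W^2}\le1+\delta .\tag{9}$$

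The proof is in Appendix C. The constant $\pi e^\gamma$ is the geometric mean of a one-sided Lévy law.

For $d\ge2$ we always have $S\ge ct$. Lemma 2, Eq. (7) and Theorem 2 then give

$$W_c\le CS,\qquad W_s/S\to(\pi e^\gamma)^{1/2}\quad\text{as }S/t\to\infty .\tag{10}$$

Consider first two dimensions. On large clusters with a fixed aspect ratio $r=L_2/L_1$, we have $S^2\to(2\pi^2/3)t^2(r+1/r)$. By Eq. (10), for every $\delta>0$, every sufficiently large $r$ and all large $L_1$, $W_s$ lies within a factor $1\pm\delta$ of

$$\left(\frac{2\pi^3e^\gamma}{3}\right)^{1/2}t\,\sqrt{r+1/r}\approx6.07\,t\,\sqrt{r+1/r}.\tag{11}$$

Both sides of the cluster tend to infinity, yet $W_c$ does not tend to zero. For large $r$ it lies deep in the regime where all states are known to be localized [13]. The logarithmic decay proposed in Ref. [6] therefore fails on these clusters.

On square clusters, Theorem 2 gives $\lambda\approx73.6\,t^2/W^2$ at strong disorder, with no decay in $L$. This expression equals one at $W\approx2.15$ in the units $4t=1$. That point is outside the range of the theorem, so it is only an estimate. For box disorder on squares we have proved only $W_c\le Ct$. For another distribution, the failure can be proved on squares too (end of Appendix C).

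**Corollary.** *In $d=2$, let $V_x$ be uniform on $[-\varsigma t,\varsigma t]$ with probability $\varsigma$, and uniform on $[-t/\varsigma^3,t/\varsigma^3]$ otherwise. If $\varsigma$ is small enough, all states of the lattice are localized, but $\lambda(0)>70$ on all large square clusters.*

On cubic clusters in $d\ge3$, Eq. (10) gives

$$W_c\asymp tL^{d/2-1},\qquad W_s=[1+o(1)]\left(\frac{2d\pi^3e^\gamma}{3}\right)^{1/2}t\,L^{d/2-1}.\tag{12}$$

In three dimensions, with $4t=1$, this is $W_s\simeq2.63\sqrt L$, whereas the true critical disorder is about $2.1$ [7]. The overestimate seen in Refs. [6–8] thus grows without bound. At any fixed large $W$, the insulator is unstable on all sufficiently large clusters.

The same analysis shows what the TMDCA repairs. There $\rho_{\rm typ}(K)$ is the typical local density of states times a factor whose mean over $K$ is one [7]. Each $|\Delta_{ij}|$ is at most the mean of $\Delta_K$. One linearized step therefore multiplies this mean by at most $b^2\operatorname{typ}(\sum_j|G_{0,jx}|)^2$. For $W\ge64d^2t$, Eq. (C2) below bounds this by $Cb^2/W^2$, which tends to zero. The CTMT factor in Eq. (9) exceeds this bound by a factor of order $N$, because a plane wave overlaps a resonance located anywhere in the cluster.

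## IV. Conclusion

The critical disorder of the CTMT scales as $tL^{d/2-1}$ for $d=1$ and for $d\ge3$. In one dimension this gives the correct localization exponent. In higher dimensions it diverges, with the amplitude in Eq. (12). In two dimensions it stays positive on elongated clusters of fixed shape.

Our upper bounds concern the band center and cover every causal solution of the nonlinear equations. Our lower bounds show that the fully localized solution is linearly unstable; we do not construct the metallic solution that replaces it. A lower bound on $W_c$, uniform in $L$, for square clusters with box disorder remains open.

## Appendix A: Proof of Lemma 1

Let $x=\epsilon(k)-\bar\epsilon(K)$, so that $|x|\le b$. Let $f=1/(\zeta-x)$, and let an overline denote the cell average, so that $g=\bar f$. For $\operatorname{Im}\zeta>0$,

$$\Gamma=\zeta-\frac1g=\frac{\overline{xf}}{g},\qquad \frac{\operatorname{Im}\Gamma}{\operatorname{Im}g}=\frac1{|g|^2}-\frac1{\overline{|f|^2}}\le\frac{\overline{|f-g|^2}}{|g|^4}.$$

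We must bound these by $Cb$ and $Cb^2$. For $|\zeta|\ge3b$, both bounds follow from $|f-1/\zeta|\le3b/2|\zeta|^2$. For $|\zeta|\le3b$, it suffices to prove $|g|\ge c/b$.

Write $x=x_{\max}-\sum_au_a$, where the $u_a\in[0,\beta_a]$ are independent. Let $\beta_1$ be the largest width and let $\beta=\sum_a\beta_a\le b$. In each direction the cosine is monotone on the cell or symmetric about its center. The density of $u_a$ is therefore

$$p_a(u)\propto[(u+\alpha)(\alpha'-u)]^{-1/2},\qquad\alpha\ge0,\quad\alpha'\ge\beta_a .$$

Thus $\sqrt u\,p_a(u)$ is nondecreasing and $\sqrt{\beta_a-u}\,p_a(u)$ is nonincreasing. Integrating on each side of $u$ gives $p_a\ge1/2\beta_a$.

Put $z=x_{\max}-\zeta$ and $\eta=\operatorname{Im}\zeta$, so that $g$ is the average of $1/(\sum_au_a-z)$. Comparison with uniform densities shows that $\sum_au_a$ has density at least $c/\beta$ on $[\beta_1/4,\beta-\beta_1/4]$. If $\operatorname{Re}z\in[\beta_1/2,\beta-\beta_1/2]$, it follows that $|\operatorname{Im}g|\ge c/(\beta+\eta)\ge c/b$.

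The two remaining ranges are symmetric, so let $\operatorname{Re}z\le\beta_1/2$. Then $g$ is an average of values

$$g_1=\int\frac{p_1(u)\,du}{u-r+i\eta},\qquad r\le\beta_1/2 .$$

If $r\le0$, the integrand lies in one quadrant, so $\operatorname{Re}g_1\ge0$ and $|g_1|\ge c/b$. If $r>0$, the bound $p_1\ge1/2\beta_1$ gives $|\operatorname{Im}g_1|\ge c/b$. Pairing the points $u=r\pm y$ and using the monotonicity of $\sqrt u\,p_1$, we also find

$$\operatorname{Re}g_1\ge-p_1(r)\int_0^r\left[\left(1-\tfrac yr\right)^{-1/2}-\left(1+\tfrac yr\right)^{-1/2}\right]\frac{y\,dy}{y^2+\eta^2}\ge-Cp_1(r)\min(1,r^2/\eta^2),$$

while $|\operatorname{Im}g_1|\ge2^{-1/2}p_1(r)\arctan(r/\eta)$.

Every $g_1$ therefore has modulus at least $c/b$ and lies in the sector $\operatorname{Im}g_1\le0$, $\operatorname{Re}g_1\ge-C|\operatorname{Im}g_1|$. This sector has opening less than $\pi$, so the average has modulus at least $c/b$. ∎

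## Appendix B: Proof of Theorem 1

Take the cluster hopping $ts_1$ as the unit of energy, so that $b\asymp1/L$. By Lemma 2 we may assume $W\le W_1$, for an absolute constant $W_1$.

Put $\Psi_x=(\psi_x,\psi_{x-1})$. At energy $E$, the step from $\Psi_x$ to $\Psi_{x+1}$ is the matrix $\begin{pmatrix}V_x-E&-1\\1&0\end{pmatrix}$. This is a shear of size $V_x-E$ followed by a rotation through $\pi/2$. Let $T(y,x)$ be the product that maps $\Psi_x$ to $\Psi_y$.

### 1. Instability

We show that $\lambda_*\ge c/LW^2$ when $LW^2\le1$. Let $K$ be the cluster momentum nearest to $\pi/2$. Put $\omega_0=\bar\epsilon(K)$, $\eta=W/\sqrt L$, $z=\omega_0+i\eta$ and $\mathcal R(z)=1/(\phi_K,(z-H_c)^{-1}\phi_K)$. A trial vector supported on $K$ gives

$$\lambda(\omega)\ge cL^{-2}\operatorname{typ}|\mathcal R(\omega)|^{-2}.$$

The function $\operatorname{Re}(e^{-i\pi/4}\mathcal R^{1/2})$ is harmonic in the upper half-plane and lies between $|\mathcal R|^{1/2}/\sqrt2$ and $|\mathcal R|^{1/2}$. By the Poisson formula, the mean of $|\mathcal R(\omega)|^{1/2}$ over $|\omega-\omega_0|\le\eta$ is at most $\pi\sqrt2\,|\mathcal R(z)|^{1/2}$. By Jensen's inequality, some $\omega$ in this interval has $\operatorname{typ}|\mathcal R(\omega)|\le C\operatorname{typ}|\mathcal R(z)|$. The interval lies in the window, so it suffices to prove $\operatorname{typ}|\mathcal R(z)|\le C\eta$.

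With $u=(z-H_c)^{-1}\phi_K$ we have $1/|\mathcal R(z)|\ge\eta\|u\|^2$. Hence, for any vector $\chi$,

$$|\mathcal R(z)|\le\frac{\|(\bar z-H_c)\chi\|^2}{\eta\,|(\chi,\phi_K)|^2}.\tag{B1}$$

Let $T_0$ be the clean step at energy $\omega_0$. Its powers are bounded, and $T_0^L=1$. For $x\le L$, the matrices $M_x=T_0^{-x}T(x,0)$ form a martingale. By Doob's inequality, $m_r=\max_{x\le r}\|M_x-1\|$ satisfies $\langle m_r^2\rangle\le CrW^2$ for $r\le L$.

Extend $V$ periodically, so that $M_{L+x}=M_xM_L$. Let $\psi$ be the solution at energy $\omega_0$ that starts as $e^{iKx}$. Let $\chi$ be the $L$-periodization of $\psi_x\max(0,1-|x-r|/r)$. Fix a small constant $c_0$ and distinguish two cases.

*If $m_L\le c_0$,* take $r=L$. The periodized tent function is then constant, so the plane-wave part of $\psi$ contributes nothing to $(\omega_0-H_c)\chi$. We obtain $\|(\omega_0-H_c)\chi\|\le Cm_L/\sqrt L$, $\|\chi\|\le C\sqrt L$ and $|(\chi,\phi_K)|\ge\sqrt L/2$. Equation (B1) gives $|\mathcal R|/\eta\le C(1+m_L^2/LW^2)$, which has bounded mean.

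*If $m_L>c_0$,* take the largest $r\le L/2$ with $m_{2r}\le c_0$. Here $r\ge1$ because $W$ is small. Now $\|(\bar z-H_c)\chi\|\le C/\sqrt r$ and $|(\chi,\phi_K)|\ge r/2\sqrt L$, so $|\mathcal R|/\eta\le C(L/r)^3/LW^2$. This case occurs with $r<y$ with probability at most $CyW^2$, for $1\le y\le L$. It contributes at most $CLW^2[1+\ln(1/LW^2)]\le C$ to $\langle\ln(|\mathcal R|/\eta)\rangle$.

This proves the first half of the theorem. From now on $LW^2\ge1$.

### 2. A Wegner estimate uniform in $W$

For every nonrandom Hermitian $\Lambda$ with $\|\Lambda\|\le\kappa/L$, we claim that

$$\Pr\left(\|(H_c+\Lambda)^{-1}\|\ge1/\eta\right)\le C(1+\kappa)^2L\eta .\tag{B2}$$

Let $P_I$ be the spectral projection of $H_c+\Lambda$ on an interval $I$. The average of $(P_I)_{xx}$ over $V_x$ alone is at most $|I|/2W$ [12]. This proves the claim if $W\ge1/14$, or if $\kappa\ge LW\ge1/W$. We may therefore assume $W<1/14$, $\|\Lambda\|\le\kappa/L\le W$ and $\eta\le1/L$.

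Put $h(V)=1-V^2/W^2$ and $m=\lfloor1/(14W)\rfloor$. Call $x$ *exceptional* if $\sum_{j=1}^mh(V_{x+2j})<m/3$. This event is independent of $V_x$, and by Chebyshev's inequality it has probability at most $CW$.

A normalized eigenvector with eigenvalue in $[-2W,2W]$ has $\|\bar H\psi\|\le4W$. Hence $\sum_x|\psi_x-(-1)^j\psi_{x+2j}|^2\le16j^2W^2$. At a site that is not exceptional,

$$|\psi_x|^2\le\frac6m\sum_{j=1}^m\left[h(V_{x+2j})|\psi_{x+2j}|^2+|\psi_x-(-1)^j\psi_{x+2j}|^2\right].$$

We sum over sites and eigenvectors and use $96m^2W^2<1/2$. For $I\subset[-2W,2W]$ this gives

$$\langle\operatorname{Tr}P_I\rangle\le12\sum_x\langle h(V_x)(P_I)_{xx}\rangle+CL|I|.\tag{B3}$$

Let $n(E)$ count the eigenvalues of $H_c+\Lambda$ up to $E$, and let $J$ be a segment of $\ell=\lfloor1/(2W^2)\rfloor$ sites. We have $(P_I)_{xx}=-\partial_{V_x}\int_In\,dE$, and $h$ vanishes at $\pm W$. Integration by parts gives

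$$\sum_{x\in J}\langle h(V_x)(P_I)_{xx}\rangle=\int_I\langle n(E)Y\rangle\,dE,\qquad Y=\sum_{x\in J}h'(V_x),$$

where $\langle Y\rangle=0$ and $\langle Y^2\rangle\le C\ell^2$.

Let $n_J$ and $n_o$ be the counting functions of $H_c$ restricted to $J$ and to its complement. Put $E_\pm=E\pm\|\Lambda\|$ and $\mu(E)=n_o(E_+)-n_o(E_-)$. Cutting two bonds changes a count by at most two, so

$$|n(E)-n_o(E)-\ell/2|\le2+\mu(E)+\sum_\pm|n_J(E_\pm)-\ell/2| .$$

For $|E|\le3W$, the angle of $\Psi_x$ (the Prüfer phase [14]) obeys

$$\vartheta_{x+1}=\vartheta_x+\pi/2-(V_x-E)\cos^2\vartheta_x+O(W^2).$$

By the oscillation theorem, $\pi n_J(E)$ equals the total increase of $\vartheta$ across $J$, up to $O(1)$. The terms $V_x\cos^2\vartheta_x$ form a martingale of variance at most $\ell W^2\le1$. Thus $n_J(E)-\ell/2$ has root mean square at most $C(1+\ell|E|)$.

Both $n_o$ and $\mu$ are independent of $Y$. Summing over the translates of $J$ and using Eq. (B3), we find

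$$\langle\operatorname{Tr}P_I\rangle\le CL\int_I\left[1+\ell(|E|+\|\Lambda\|)+\langle\mu(E)\rangle\right]dE .$$

Apply this first with $\Lambda=0$, for which $\mu=0$. It shows that $H_c$ has on average at most $C(1+\kappa)^2$ eigenvalues with $|E|\le(1+\kappa)/L$. For the given $\Lambda$ and $|E|\le1/L$, we therefore have $\langle\mu(E)\rangle\le C(1+\kappa)^2$. A second application, with $I=[-\eta,\eta]$, proves Eq. (B2).

### 3. Overlap with plane waves

For each $\delta>0$ we claim that there is an $R$ with the following property. If $LW^2\ge R$, then for all $\psi$ and $K$

$$|(\phi_K,\psi)|\le\delta_V\|\psi\|+\frac R{W^2}\|H_c\psi\|,\tag{B4}$$

where $\delta_V\ge0$ depends only on $V$ and $\langle\delta_V\rangle\le5\delta$.

We work at $E=0$ with $r=\lceil R_0/W^2\rceil$. We first show that, for $R_0$ large and every unit vector $\Psi$,

$$\Pr\left(|T(r,0)\Psi|\le2/\delta\right)\le\delta^2 .\tag{B5}$$

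Up to a sign, two steps act on $\Psi=(p,q)$ as $q\to q-V_0p$ followed by $p\to p+V_1q$. Because of the band-center anomaly [15], $\ln|\Psi|$ does not have a uniformly positive drift. We use instead

$$f=\ln(p^2+q^2)+\ln(p^4+q^4)=6\ln|\Psi|+O(1).$$

On the unit circle,

$$(q^2\partial_p^2+p^2\partial_q^2)f=2(p^2-q^2)^2+\frac{8p^2q^2}{p^4+q^4}\ge2 .$$

Two steps therefore change $f$ by $O(W)$, with conditional mean at least $W^2/3-O(W^3)$. For $W$ below some constant $W_0$, Chebyshev's inequality for the martingale part gives Eq. (B5).

For $W\in[W_0,W_1]$ we use Furstenberg's theorem for these matrices [16]: $n^{-1}\langle\ln|T(n,0)\Psi|\rangle$ converges to a positive limit, uniformly in unit $\Psi$. So each $W$ has an $n$ for which $\langle\ln|T(n,0)\Psi|\rangle>1$ for all unit $\Psi$. By continuity this persists in a neighborhood of $W$, and finitely many neighborhoods cover the interval. The same martingale argument, in blocks of $n$ steps, gives Eq. (B5).

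Now let $P=T(x+r,x)$ and $Q=T(x,x-r)$, which are independent. Call $x$ *good* if:

- (a) $|\Psi|\le\delta(|P\Psi|+|Q^{-1}\Psi|)$ for every $\Psi$;
- (b) $\|T(y,y')\|\le M_0$ for all $y,y'\in[x-r,x+r]$.

The quadratic form $|P\Psi|^2+|Q^{-1}\Psi|^2$ has determinant $2+\|PQ\|_{\rm HS}^2$ and trace $\|P\|_{\rm HS}^2+\|Q\|_{\rm HS}^2$. Its least eigenvalue is thus at least $\|PQ\|^2/4\max(\|P\|,\|Q\|)^2$.

We have $\|PQ\|\ge\|Q\|\,|P\Psi_Q|$, where the unit vector $\Psi_Q$ depends only on $Q$. Likewise $\|PQ\|\ge\|P\|\,|Q^{\mathsf T}\Psi_P|$. Up to conjugation by $\operatorname{diag}(1,-1)$, $Q^{\mathsf T}$ has the same law as $P$. By Eq. (B5), condition (a) fails with probability at most $2\delta^2$. By Doob's inequality, as in part 1, (b) fails with probability at most $\delta^2$ if $M_0$ is large in terms of $R_0$ and $\delta$.

For arbitrary $\psi$ and good $x$, variation of constants gives

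$$|P\Psi_x|\le|\Psi_{x+r}|+M_0\sum_{|y-x|\le r}|(H_c\psi)_y| ,$$

and similarly for $Q^{-1}\Psi_x$. By (a), the restriction of $\psi$ to the good sites has norm at most $3\delta\|\psi\|+2\delta M_0(2r+1)\|H_c\psi\|$. The other sites contribute at most $\sqrt{n_b}\,\|\psi\|$ to $|(\phi_K,\psi)|$, where $n_b$ is their fraction. This proves Eq. (B4) with $\delta_V=3\delta+\sqrt{n_b}$.

### 4. Completion

Let $\Gamma=\Lambda-i\Delta$ with $\|\Gamma\|\le C/L$, and put $G=(H_c+\Gamma)^{-1}$. Almost surely, the entries of $(H_c+\Lambda-\tau\Delta)^{-1}$ are rational in $\tau$ with no poles for $\operatorname{Im}\tau>0$. The logarithm of the norm is subharmonic, so Eq. (B2) gives

$$\left\langle\ln_+\frac{\|G\|}L\right\rangle\le\int\frac{d\tau}{\pi(1+\tau^2)}\left\langle\ln_+\frac{\|(H_c+\Lambda-\tau\Delta)^{-1}\|}L\right\rangle\le C .$$

Applying Eq. (B4) to $\psi=G^\dagger v$ for all unit vectors $v$ gives

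$$\|G\phi_K\|\le L\max(1,\|G\|/L)\left[\delta_V+CR/LW^2\right].$$

Hence $\mathcal Q\le C(\delta+R/LW^2)^2$. Choosing $\delta$ small and then $LW^2$ large gives $\mathcal Q<c_*$, and Eq. (7) applies. ∎

## Appendix C: Proof of Theorem 2

Set $W=1$. Fix a small $\delta$, and take $t$ small and $N$ large in terms of $\delta$. All estimates are uniform in $K$, in $|\omega|\le1/4$ and in the cluster shape.

We use the trial vector $D_K=N\sigma_K^2/S^2$. By Eq. (2), $D=1-\sum_ac_a\cos2K_a$ with $c_a\ge0$ and $\sum_ac_a<1$. If $L_1$ is the shortest side, Eq. (2) also gives $D_K\ge c(\sin^2K_1+L_1^{-2})$.

Put $U=\sqrt N\,G_0\phi_K$, $X=(U,DU)$ and $Z=X/N^2$. Then $F(D)_K/D_K=S^2\operatorname{typ}Z$, so we must show that $\operatorname{typ}Z$ is close to $\pi e^\gamma$.

A Lévy law for $Z$ is expected from sums over resonances [17] and Poisson level statistics [18]. We obtain it directly, from differential inequalities for $\Phi(\theta)=\langle e^{-\theta Z}\rangle$.

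### 1. Preliminaries

In real space,

$$X=\Big(1-\sum_ac_a\Big)\sum_x|U_x|^2+\sum_{a,x}\frac{c_a}2|U_x-U_{x+2e_a}|^2 .$$

Let $r_x=\min(1,\max_{j=x\pm2e_a}|U_j|/|U_x|)$. Assigning each pair to the endpoint with the larger amplitude gives

$$\sum_x|U_x|^2(1-r_x)^2\le X\le\sum_x|U_x|^2(1+2r_x).\tag{C1}$$

The average of $|G_{xx}|^{1/2}$ over $V_x$ is at most $2$. The self-avoiding path expansion of Aizenman and Molchanov [13] then gives, for the Green function of any subset of sites,

$$\sum_{|j-x|\ge n}\langle|G_{xj}|^{1/2}\rangle\le4q^n,\qquad q=4d\sqrt t\le\tfrac12 .\tag{C2}$$

Fix $x$, and let $G'$ be the Green function with $x$ removed. The Schur complement formula reads

$$G_0=G'+y\,ww^{\mathsf T},\qquad y=\frac1{\zeta_x-V_x},\qquad w_x=1,\quad w_j=(G'\bar H)_{jx}\ \ (j\ne x).$$

Here $G'$, $w$ and $\zeta_x$ do not depend on $V_x$. With $m_x=\sum_{j\ne x}|w_j|$, we have $|\zeta_x-\omega|\le tm_x$ and $\langle m_x^{1/2}\rangle\le2q$. Put $U'=\sqrt NG'\phi_K$ and $a=\sum_jw_je^{iK\cdot j}$. Then $U=U'+yaw$ and

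$$X=X'+2yB+y^2A^2,\qquad A^2=|a|^2(w,Dw),\quad B=\operatorname{Re}[a\,(U',Dw)],$$

where $X'=(U',DU')$.

### 2. Regular sites

Call $x$ *regular* if:

- (i) $m_x\le\delta$;
- (ii) $|(U',Dw)|$ and all $|U'_{x\pm2e_a}|$ are at most $N^{1/8}$.

Regularity does not depend on $V_x$. By Eq. (C2) and the Schwarz inequality, the quantities in (ii) have bounded moments of order $1/4$. So (ii) fails with probability at most $N^{-c}$, and for small $t$ a site is irregular with probability at most $\delta^2$.

We also need the stronger statement

$$\Pr(\text{more than }\delta N\text{ sites are irregular})\le N^{-c}.\tag{C3}$$

For condition (ii) this is Markov's inequality. For (i), let $m_x^{\rm loc}$ be computed using only the sites within distance $n=\lceil C\ln N\rceil$ of $x$. The resolvent identity and Eq. (C2) give

$$\langle|m_x-m_x^{\rm loc}|^{1/4}\rangle\le CN^2q^{n/2}\le N^{-3}.$$

Except with probability $1/N$, all these differences are thus below $\delta/2$. The events $m_x^{\rm loc}>\delta/2$ have probability at most $\delta/4$ and are independent at distances above $2n$. Chebyshev's inequality now gives Eq. (C3).

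### 3. Integration over one site

Let $\varpi_x$ be either weight in Eq. (C1), and let $\langle\cdot\rangle_x$ be the average over $V_x$ alone. Since $dV_x=dy/y^2$ and $|U_x|^2=|a|^2y^2$,

$$I_x:=\frac{\langle|U_x|^2\varpi_xe^{-\theta Z}\rangle_x}{N^2}=\frac{|a|^2}{2N^2}\int_{|\zeta_x-1/y|\le1}\varpi_x\,e^{-\theta X(y)/N^2}\,dy .\tag{C4}$$

Put $k(\theta)=\frac12\sqrt{\pi/\theta}$ and let $0<\theta\le\sqrt N$.

At a regular site, $|a|$ and $A$ equal $1+O(\delta)$, and $|B|\le2N^{1/8}$. Every $|y|\ge N^{1/4}$ lies in the domain of integration and has $r_x\le2\delta$. The Gaussian in Eq. (C4) has width at least $cN^{3/4}$, so smaller $|y|$ are negligible.

Moreover $\langle e^{-\theta Z}\rangle_x=[1+o(1)]e^{-\theta X'/N^2}$. Indeed $X\ge X'-B^2/A^2$ always, while $X\le X'+C\sqrt N$ with conditional probability at least $1-N^{-1/4}$. Therefore

$$I_x=[1+O(\delta)]\,\frac{k(\theta)}N\,\langle e^{-\theta Z}\rangle_x\qquad(x\text{ regular}).\tag{C5}$$

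At an arbitrary site, $X\ge0$ and the Gaussian integral give $I_x\le3(k/N)\,|a|/(w,Dw)^{1/2}$. We show that the last ratio has a bounded second moment.

The fraction of momenta with $D_K\le u$ is at most $C\sqrt u$. By Parseval's identity,

$$\|w\|_2^2\le C\sqrt u\,\|w\|_1^2+(w,Dw)/u .$$

With $\varrho=\|w\|_1/\|w\|_2$ and $\sqrt u=1/(2C\varrho^2)$, this gives $|a|/(w,Dw)^{1/2}\le C\varrho^3$. Let $n$ be the least radius outside which $\sum_j|w_j|\le1$. Then $\varrho\le(2n+1)^{d/2}+1$, and $n$ has an exponential tail by Eq. (C2). Thus $\langle\varrho^6\rangle\le C$. By the Schwarz inequality, irregular sites contribute at most $C\delta k$ to $\sum_x\langle I_x\rangle$.

### 4. Completion

Since $-\Phi'=\langle Ze^{-\theta Z}\rangle$, Eqs. (C1), (C3) and (C5) give, for $0<\theta\le\sqrt N$,

$$(1-C\delta)\,k\,(\Phi-N^{-c})\le-\Phi'\le(1+C\delta)\,k\,(\Phi+C\delta).$$

Integrating from $\Phi(0)=1$, with $\Phi_\pm=\exp[-(1\pm C\delta)\sqrt{\pi\theta}]$, we obtain

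$$\Phi_+-C\delta(1-\Phi_+)\le\Phi\le\Phi_-+N^{-c}(1-\Phi_-).$$

We insert these bounds into

$$\langle\ln Z\rangle=\int_0^\infty\left[e^{-\theta}-\Phi(\theta)\right]\frac{d\theta}\theta .$$

We use the lower bound on $\Phi$ for $\theta\le1/\delta$, and $\Phi\ge0$ beyond. We use the upper bound for $\theta\le\sqrt N$. For larger $\theta$ we use $\Phi\le\min(2N^{-c},e^{-c\theta/N^3})$, which holds because $\Phi$ is decreasing and $Z\ge cN^{-3}$. The last inequality follows from $D\ge cN^{-2}$ and $\|U\|^2\ge cN$.

Since $\int_0^\infty(e^{-\theta}-e^{-\sqrt{\pi\theta}})\,d\theta/\theta=\gamma+\ln\pi$, we conclude that

$$\langle\ln Z\rangle=\ln(\pi e^\gamma)+O(\delta\ln\delta^{-1})+O(N^{-c}\ln N).$$

As $\delta$ is arbitrary, Theorem 2 follows. ∎

### 5. Proof of the Corollary

Set $t=1$ and $\omega=0$, and fix $\varsigma$ small in terms of $\delta$. Only the lower bound on $\langle\ln Z\rangle$ is needed. Its proof changes in three places.

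First, $\langle|G_{xx}|^{1/2}\rangle_x\le4\sqrt\varsigma$, so Eq. (C2) holds with $q=16\sqrt\varsigma$. This holds at every energy and implies localization [13].

Second, we replace (i) by $m_x\le\varsigma/2$. With probability at least $1-4\varsigma$, all four neighbors of $x$ are drawn from the wide box. Given this, the path expansion bounds $\langle(m_x^{\rm loc})^{1/2}\rangle$ by $C\varsigma^{3/2}$. Thus $\Pr(m_x^{\rm loc}>\varsigma/4)\le C\varsigma$, and Eq. (C3) follows as before.

Third, a regular site now has $|\zeta_x|\le\varsigma/2$. For large $N$, every $|y|\ge N^{1/4}$ corresponds to $|V_x|\le\varsigma$, where the density is at least $1/2$. So Eq. (C5) holds as a lower bound.

The bound $Z\ge cN^{-3}$ persists, with $c$ depending on $\varsigma$. Hence $\liminf_L\lambda(0)\ge(1-C\delta)\,4\pi^3e^\gamma/3$, which exceeds $70$ for small $\delta$. ∎
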